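# Base points of second adjoint systems on threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Andreatta and Mella on the freeness of $K_X+L$, for a very ample $L$ on a threefold, in the case where $K_X+L$ is not big. We also construct a threefold of degree 18 on which $K_X+L$ is nef and has a base curve.

## 1. Main Results

All varieties are defined over $\mathbb C$.

**Theorem 1.** *Let $X$ be a smooth projective threefold and $L$ a very ample divisor such that $H=K_X+L$ is nef and not big. If $L^3>27$, then $|H|$ is free.*

**Theorem 2.** *There is a smooth threefold $X\subset\mathbb P^8$ of degree 18, with hyperplane class $L$, such that $K_X+L$ is nef, $h^0(K_X+L)=2$, and the base locus of $|K_X+L|$ is a smooth conic.*

Andreatta and Mella [AM, 2.3.1] conjecture that, for $L$ very ample on a smooth $n$-fold with $n\ge3$ and $L^n>27$, the divisor $K_X+(n-2)L$ is free whenever it is nef. They reduce the question to $n=3$. Theorem 1 proves the non-big case. **The case where $K_X+L$ is big is not settled here.** Earlier work is discussed in Remark 5.

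We fix the notation for Theorem 1. By the base point free theorem there are a morphism $f:X\to Y$ with connected fibers onto a normal variety and an ample Cartier divisor $A$ on $Y$ such that $H\sim f^*A$. We have $\dim Y\le2$ and $\operatorname{Bs}|H|=f^{-1}\operatorname{Bs}|A|$. Put $M=A-K_Y$, so that
$$K_X+L\sim f^*(K_Y+M).$$

We use the following known results.

(a) *Semipositivity* [K2, Theorem 2]. Let $X\to Y$ be a fibration of a smooth projective variety over a curve. Let $\Delta$ be an effective $\mathbb Q$-divisor which is klt over the generic point of $Y$. If $K_X+\Delta$ is $\mathbb Q$-linearly equivalent to the pull-back of $K_Y+N$, then $\deg N\ge0$. Indeed, $N$ is the sum of an effective discriminant and a nef divisor.

(b) Let $F$ be a smooth del Pezzo surface. An $m$-*basis divisor* is $\frac1{mr}\sum\operatorname{div}(s_i)$, where $s_1,\dots,s_r$ is a basis of $H^0(-mK_F)$. If $c<\delta(F)$ and $m\gg0$, then $(F,cD)$ is klt for every such divisor $D$. One has $\delta(\mathbb F_1)=6/7$, $\delta(F)=21/25$ in degree 7, and $\delta(F)\ge1$ in all other cases [BJ], [T].

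(c) For $L$ ample and $T$ a prime divisor on a smooth projective threefold,
$$L^3=3\int_0^\tau \operatorname{vol}_{X|T}(L-tT)\,dt,$$
where $\tau$ is the pseudo-effective threshold [LM, Corollary 4.25].

(d) The base of a three-dimensional terminal Mori fiber space over a surface has Du Val singularities [MP, Theorem 1.2.7].

(e) Let $N$ be nef on a smooth projective surface, with $N^2\ge5$. If $|K+N|$ has a base point, then there is an effective $D$ with $(N\cdot D,D^2)=(0,-1)$ or $(1,0)$ [R].

(f) A locally Cohen–Macaulay curve in $\mathbb P^3$ of degree at most 4 which is not planar has arithmetic genus at most 1 [H].

## 2. Positivity

Theorem 1 rests on a comparison between the degree of $X$ and the positivity of $M$.

**Theorem 3.** *Let $L$ be very ample and let $K_X+L\sim f^*(K_Y+M)$ be as in §1.*

*(1) If $\dim Y=1$, then $\deg M>0$. If moreover $\deg M=1$, then $L^3\le27$.*

*(2) If $\dim Y=2$, then $Y$ has Du Val singularities, $M$ is ample, and $L^2\cdot f^*N\le4M\cdot N$ for every nef divisor $N$ on $Y$. If moreover $M^2\le4$, then $L^3\le27$.*

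*Proof of (1).* We use the Harder–Narasimhan construction of Codogni and Patakfalvi [CP]. Let $g$ be the genus of $Y$. Let $F=f^{-1}(y)$ be a general fiber and $F'=f^{-1}(y')$ another one. Then $F$ is a del Pezzo surface with $L|_F=-K_F$; let $d$ be its degree.

The bundle $V_m=f_*\mathcal O(mL)$ has rank $r_m=dm^2/2+O(m)$ and degree $L^3m^3/6+O(m^2)$. Let $V^i$ be the steps of its Harder–Narasimhan filtration, with minimal slopes $\mu_i$, and put $a_i=\lfloor\mu_i\rfloor-2g$. Then $V^i(-a_iy')$ is globally generated.

Take a basis of $H^0(F,mL)$ adapted to the filtration. Lift each member of the $i$-th step to a section of $mL-a_iF'$. Averaging their divisors gives an effective $\mathbb Q$-divisor
$$D_m\sim_{\mathbb Q}L-s_mF',\qquad s_m\to L^3/3d,$$
whose restriction to $F$ is an $m$-basis divisor.

Put $\delta=\min\{\delta(F),1\}$ and fix a rational $\epsilon>0$ such that $L-\epsilon F'$ is ample. Let $0<c<\delta$ be rational and $m\gg0$. Let $\Theta\sim_{\mathbb Q}L-\epsilon F'$ be general, with small coefficients. By (b) and inversion of adjunction, $cD_m+(1-c)\Theta$ is klt over the generic point of $Y$. So (a) gives $\deg M\ge cs_m+(1-c)\epsilon$. In the limit,
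$$\deg M\ge\delta\,\frac{L^3}{3d}+(1-\delta)\epsilon>0 .$$
Suppose that $\deg M=1$. If $\delta=1$, then $L^3\le3d\le27$. If $F=\mathbb F_1$, then $L^3<28$. If $d=7$, then $L^3<25$. $\square$

*Proof of (2).* We begin with a construction. Let $p:W\to V$ be a conic bundle between smooth varieties, and suppose that $K_W+L\sim p^*(K_V+M)$. Put $\mathcal E=p_*\mathcal O(L)$. Then $W\subset\mathbb P(\mathcal E)$ is defined by a section $q$ of $\operatorname{Sym}^2\mathcal E\otimes\mathcal B$, and adjunction gives $\mathcal O(M)=\det\mathcal E\otimes\mathcal B$. For $s\in H^0(W,L)$, evaluating the adjugate of $q$ on $s$ gives
$$\theta(s)\in H^0(V,2M).$$
This section is nonzero at $v$ exactly when $s$ cuts $p^{-1}(v)$ in two distinct points.

*Step 1: $Y$ has Du Val singularities.* A $K_X$-minimal model program over $Y$ ends with a Mori fiber space $f_1:X_1\to Y_1$ and a birational morphism $\rho:Y_1\to Y$. By (d), $Y_1$ has Du Val singularities. Outside finitely many points of $Y_1$, both spaces are smooth and $f_1$ is a conic bundle with reduced fibers. The construction applies there to the transform of $L$, with $M_1=\rho^*A-K_{Y_1}$.

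Let $e$ be a $\rho$-exceptional curve and $v\in e$ a general point. The program extracts no divisors, so $X_1\dashrightarrow X$ is a local isomorphism at the general points of the components of $f_1^{-1}(v)$. Choose such a point $w$, and a general $s\in H^0(X,L)$ vanishing at $w$. As $L$ is very ample, $s$ vanishes on no component of the conic and has a simple zero at $w$. Thus $\theta(s)(v)\ne0$. Hence $M_1\cdot e\ge0$, that is, $K_{Y_1}\cdot e\le0$.

By the negativity lemma, $K_{Y_1}-\rho^*K_Y$ is effective, where $\rho^*$ is the numerical pull-back. So $Y$ is canonical, that is, Du Val.

*Step 2: $M$ is ample.* Let $V\subset Y$ be a smooth open set with finite complement, over which $f$ is a conic bundle with reduced fibers. The sections $\theta(s)$ have no common zero on $V$. So $M$ is semiample by Zariski's theorem.

For $v\in V$, the hypersurface $\{s:\theta(s)(v)=0\}$ is the dual variety of the conic $f^{-1}(v)$ if this is smooth, and of its node otherwise. Distinct fibers are disjoint, so by biduality these irreducible hypersurfaces are distinct for distinct $v$. Thus $M$ has positive degree on every curve, and it is ample.

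Let $C$ be a general member of a very ample system on $Y$. Then $\Pi=f^{-1}(C)$ is a smooth surface, and $L|_\Pi=-K_{\Pi/C}+f^*M|_\Pi$. If $\Pi\to C$ has $n(C)$ singular fibers, then $K_{\Pi/C}^2=-n(C)$, so
$$L^2\cdot\Pi=4M\cdot C-n(C).\tag{$*$}$$
This proves $L^2\cdot f^*N\le4M\cdot N$ for ample $N$, hence for nef $N$.

*Step 3: reduction to a ruled surface.* Put $P=f^*M$. Let $S\in|L|$ be general, and let $g:S\to Y$ be the induced map of degree 2. On $S$ we have $P^2=2M^2$ and $L\cdot P\le4M^2$. The Hodge index theorem gives $L^3\le8M^2$, so we may assume $M^2=4$.

Suppose first that $L^2\cdot P\le15$. Then $L^3\le225/8$, and we have only to exclude $L^3=28$, $L^2\cdot P=15$.

Since $K_S=g^*A$, the surface $S$ is minimal of general type. So the covering involution $\iota$ of $g$ is biregular. On $S$ put $\Sigma=L+\iota^*L$ and $\Xi=L-\iota^*L$. Then
$$\Sigma^2+\Xi^2=112,\qquad \Sigma^2\le 30^2/8<113,\qquad \Xi\cdot P=0 .$$
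Hence $\Xi^2\ge0$, and so $\Xi\equiv0$. Therefore $2L|_S$ is numerically the sum of $g^*g_*L$ and a $g$-exceptional $\mathbb Q$-divisor.

A general $S$ contains no one-dimensional component of a fiber of $f$, by a dimension count. So the $g$-exceptional curves are the irreducible curves $S\cap T$, where $T$ is a two-dimensional component of a fiber. By the Lefschetz theorem, $2L$ is then numerically equivalent on $X$ to a $\mathbb Q$-divisor which does not dominate $Y$. This contradicts the ampleness of $L$.

There remains the case $L^2\cdot P=16$. Let $C\in|kM|$ be very general, with $k\gg0$. By $(*)$, $\Pi=f^{-1}(C)$ is a $\mathbb P^1$-bundle over $C$.

*Step 4: the volume estimate.* Suppose that $T^2\cdot P\ge0$ for all prime divisors $T$ on $X$. A prime divisor restricts on a general $\Pi$ either to a union of fibers or to an irreducible curve. So $(L-tP)|_\Pi$ is nef whenever $L-tP$ is big. Since $(L-tP)^2\cdot P=16(1-t)$, this forces $t\le1$. Applying (c) to $\Pi$ gives
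$$L^3\le3\int_0^1 16(1-t)\,dt=24 .$$

Otherwise there is a prime divisor $T$ with $\nu=T^2\cdot P<0$. Then $T\cap\Pi$ is an irreducible negative curve on a $\mathbb P^1$-bundle, hence a section. Therefore $T\cdot P^2=4$, and adjunction on $\Pi$ gives $L\cdot T\cdot P=4+\nu$. This number is positive, and the Hodge index theorem on a resolution of $T$ gives
$$(4+\nu)^2\ge(L^2\cdot T)(T\cdot P^2)\ge4 .$$
So $\nu\ge-2$.

On that resolution, the volume of a divisor $D$ is at most $(D\cdot P)^2/4$. Also $L-tT$ is not big for $t\ge2$, as its degree on a general fiber is $2-t$. So (c) gives
$$L^3\le\frac34\int_0^2\bigl(4+(1-t)\nu\bigr)^2dt=24+\frac{\nu^2}2\le26 .\qquad\square$$

*Proof of Theorem 1.* If $Y$ is a point, then $H\sim0$. If $Y$ is a curve, then $\deg M\ge2$ by Theorem 3, so $|K_Y+M|$ is free.

Let $Y$ be a surface. By Theorem 3, $M^2\ge5$. Let $\rho:Z\to Y$ be the minimal resolution, so that $\rho^*A=K_Z+\rho^*M$. If $|A|$ has a base point, then (e) gives an effective divisor $D$ on $Z$ of one of two types.

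If $\rho^*M\cdot D=0$, then $D$ is supported on $(-2)$-curves, so $D^2$ is even. This excludes the type $(0,-1)$.

Thus $\rho^*M\cdot D=1$ and $D^2=0$. The divisor $e=\rho_*D$ is an irreducible curve, since $M\cdot e=1$. Write $D=\rho^*e+R$ with $R$ exceptional. Then $-R^2=e^2\le1/5$ by the Hodge index theorem. But $R$ lies in the dual of a root lattice of type ADE, where every nonzero vector has norm at least $1/2$. So $R=0$, and $e$ is a nef Cartier divisor with $e^2=0$. The positive integer $A\cdot e=K_Z\cdot D+1$ is odd.

Let $S\in|L|$ be general and put $\Gamma=f^*e|_S$. Then $\Gamma^2=0$ and $K_S\cdot\Gamma=2A\cdot e$. So $p_a(\Gamma)=A\cdot e+1$ is even and at least 2. By Theorem 3, $\deg\Gamma=L^2\cdot f^*e\le4$.

A plane curve of degree at most 4 has genus 0, 1 or 3, so $\Gamma$ is not planar. Project it generically to $\mathbb P^3$. As $\Gamma$ lies on a smooth surface, the projection is an isomorphism onto the image at the generic points of $\Gamma$. The image is a non-planar locally Cohen–Macaulay curve of the same degree, and its genus is at least $p_a(\Gamma)$. This contradicts (f). $\square$

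## 3. An Example

*Proof of Theorem 2.* Let $\sigma:Y\to\mathbb P^2$ be the blow-up of eight general points. The pencil $|-K_Y|$ has one base point $p$. Each member $C$ is an irreducible curve of arithmetic genus 1, which is smooth or has one node. It is smooth at $p$, and $\mathcal O_C(-K_Y)=\mathcal O_C(p)$. Put
$$E=\sigma^*T_{\mathbb P^2},\quad f:X=\mathbb P(E)\to Y,\quad G=-K_{X/Y},\quad H=-f^*K_Y,\quad L=G+2H .$$
Then $K_X+L=H$ is nef, $h^0(H)=2$, and $\operatorname{Bs}|H|=f^{-1}(p)$. This fiber has $L$-degree 2. We have
$$G^3=2\bigl(c_1(E)^2-4c_2(E)\bigr)=-6,\qquad G^2H=0,\qquad GH^2=2,$$
so $L^3=18$. It remains to show that $L$ is very ample with $h^0(L)=9$.

Let $\mathcal A=f_*\mathcal O(G)$, the bundle of traceless endomorphisms of $E$. It has no cohomology, because the same holds on $\mathbb P^2$. It is self-dual, so $\mathcal A(K_Y)$ has no cohomology either. Hence
$$H^0(C,\mathcal A|_C)=H^1(C,\mathcal A|_C)=0$$
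for every member $C$. For $j=1,2$ it follows that $\mathcal A|_C(jp)$ has $h^1=0$ and $h^0=3j$. Put $\Pi=f^{-1}(C)$. The restriction sequences now show that $h^0(L)=9$ and that
$$H^0(X,G+jH)\to H^0(\Pi,G+jH)$$
is surjective.

**Lemma 4.** *Let $j=1$ or $2$, and put $\mathcal L=\mathcal O_\Pi(G+jH)$. Then $H^0(\mathcal L)\to H^0(\mathcal L|_\zeta)$ is surjective for every subscheme $\zeta\subset\Pi$ of length $j$.*

Grant the lemma. Then $G+H$ is free on $X$, and $L$ separates every subscheme $\zeta$ of length 2 contained in some $\Pi$. If $\zeta$ is contained in no $\Pi$, then $H^0(H)\to H^0(H|_\zeta)$ is bijective. Multiplying by a section of $G+H$ which is a unit on $\zeta$, we see that $L$ separates $\zeta$ again. So $L$ is very ample. $\square$

*Proof of Lemma 4.* Put $\mathcal F=f_*\mathcal L=\mathcal A|_C(jp)$. Its fibers are spaces of binary quadratic forms, and its local sections generate $\mathcal L|_\zeta$.

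Suppose that a nonzero functional $\lambda$ on $H^0(\mathcal L|_\zeta)$ kills $H^0(\mathcal L)$. By Serre duality there is a nonzero rational section $\Phi$ of $\mathcal F^\vee\otimes\omega_C$, regular outside $f(\zeta)$, such that
$$\lambda(s)=\sum_{c\in f(\zeta)}\operatorname{Res}_c\langle\Phi,s\rangle$$
for local sections $s$ of $\mathcal F$. At the node, the residue is the sum over both branches.

Consider $\Phi$ on the normalization $\tilde C$. Over the node it may have simple poles in any case. Further:

- If $\zeta$ is reduced, all poles are simple. At a smooth point of $C$ lying under exactly one point $u$ of $\zeta$, the residue is a multiple of the evaluation $\mathrm{ev}_u$.
- If $\zeta$ is a tangent vector at $u$, the poles have order at most 2, and the leading coefficient of a double pole is a multiple of $\mathrm{ev}_u$. Indeed, $\lambda$ kills $\mathfrak m_u^2\mathcal L$.

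The dual discriminant is a quadratic form $Q$ on $\mathcal F^\vee$ whose null vectors are the multiples of evaluations. So $Q(\Phi)$ is a rational section of $\omega_{\tilde C}^2(-2jp)$. By the above, it has at most $2j-1$ poles if $C$ is smooth, and at most $2j+3$ if $C$ is nodal, counted with order. The degree of this line bundle is $-2j$ and $-2j-4$ respectively. Hence $Q(\Phi)=0$.

Thus $\Phi(s)=\alpha\cdot s|_\ell$, where $\ell\subset\Pi$ is a curve birational to $C$ and $\alpha$ is a nonzero rational section of $\omega_\ell\otimes\mathcal L^{-1}$. Either $\ell\cong C$, or $C$ is nodal and $\ell\cong\mathbb P^1$ has two distinct points $v,v'$ over the node. In both cases $\mathcal A|_C\to f_*\mathcal O_\ell(G)$ is surjective, so $H^1(\mathcal O_\ell(G))=0$. The integer $G\cdot\ell$ is odd, since $\deg E|_C=9$. Therefore $G\cdot\ell\ge1$ in the first case and $G\cdot\ell\ge-1$ in the second.

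In the first case, $\alpha$ gives a nonzero map $I_{f(\zeta)}\otimes\mathcal L|_\ell\to\omega_C\cong\mathcal O_C$. The source has positive degree, which is impossible.

In the second case, $\alpha$ has at least $G\cdot\ell+j+2\ge j+1$ poles, counted with order. They all lie over $f(\zeta)$. At a smooth point of $C$, the order of the pole is at most the length of $\zeta$ over that point. So $\zeta$ has some length $k\ge1$ over the node, and $\alpha$ has at least $k+1$ poles at $v$ and $v'$.

If $k=1$, both poles are simple. Then a combination of $\mathrm{ev}_v$ and $\mathrm{ev}_{v'}$ with nonzero coefficients is a multiple of a single evaluation. This is impossible for binary quadratic forms.

If $k=2$, one pole is double, say at $v$. Then $\zeta$ is a tangent vector at $v$, and the pole at $v'$ is simple. Let $s$ be the square of a local fiberwise linear form which vanishes at $v$ and not at $v'$. Then $s\in\mathfrak m_v^2\mathcal L$, so $\lambda(s)=0$. But $\alpha s$ has residue zero at $v$ and nonzero residue at $v'$, a contradiction. $\square$

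**Remark 5.** The freeness of $K_X+(n-1)L$, when it is nef, is the theorem of Sommese and Van de Ven (see [BS]). For $K_X+L$ on threefolds, the method of Ein–Lazarsfeld and Kawamata [K1] gives freeness at $x$ if $L^3>27$, all surfaces through $x$ have degree at least 9, and all curves through $x$ have degree at least 3. It does not apply when $Y$ is a surface, since $X$ is then covered by conics.

The fibrations $f$ were studied by Besana [B] and by Beltrametti and Sommese [BS]. The description of the base surface and the use of Reider's theorem on it go back to that work, and we claim no priority for freeness in large degree. What we add, as far as we know, is the proof at the conjectured threshold 27 for all non-big $H$, together with Theorem 2.

**Remark 6.** The example recorded in [AM] is a del Pezzo threefold of degree 1, polarized by three times its fundamental divisor. It has degree 27 and a single base point. The constant 27 is also sharp in Theorem 1. The third symmetric product of a plane cubic, in its Chow embedding, has degree 27, and $K_X+L$ is a fiber of its Albanese map. Together with Theorem 2, this shows that base loci of dimensions 0, 1 and 2 all occur. The example of Theorem 2 has $M=-2K_Y$, so it lies in the boundary case $M^2=4$ of Theorem 3.

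## References

[AM] M. Andreatta, M. Mella, *Morphisms of projective varieties from the viewpoint of minimal model theory*, arXiv:math/0205224.

[B] G. M. Besana, *On the geometry of conic bundles arising in adjunction theory*, Math. Nachr. 160 (1993).

[BJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

[BS] M. Beltrametti, A. J. Sommese, *The adjunction theory of complex projective varieties*, de Gruyter, 1995.

[CP] G. Codogni, Z. Patakfalvi, *Positivity of the CM line bundle for families of K-stable klt Fano varieties*, Invent. Math. 223 (2021).

[H] R. Hartshorne, *The genus of space curves*, Ann. Univ. Ferrara 40 (1994).

[K1] Y. Kawamata, *On Fujita's freeness conjecture for 3-folds and 4-folds*, Math. Ann. 308 (1997).

[K2] Y. Kawamata, *Subadjunction of log canonical divisors II*, Amer. J. Math. 120 (1998).

[LM] R. Lazarsfeld, M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. ENS 42 (2009).

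[MP] S. Mori, Y. Prokhorov, *On $\mathbb Q$-conic bundles*, Publ. RIMS 44 (2008).

[R] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).

[T] G. Tian, *On Calabi's conjecture for complex surfaces with positive first Chern class*, Invent. Math. 101 (1990).
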